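# Threads and the PBW Theorem for the $\mathfrak{sl}_4$ Spider

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathfrak{sl}_4$ spider is filtered by the number of vertices of a web. Hagemeyer proved that its associated graded is presented by the leading terms of the relators. We give a short proof. After each strand of a reduced web is drawn as a V, the web decomposes into two noncrossing matchings, whose arcs we call threads. These matchings can be read from one monomial of the web's invariant. A lemma about where threads can travel then shows that this monomial determines the web up to horizontal relators.

# Chapter 1. Introduction

Intertwiners between tensor products of fundamental representations of $U_q(\mathfrak{sl}_4)$ are linear combinations of planar graphs called webs. Webs modulo local relators form the $A_3$ spider. Following Kuperberg's work in rank 2 [Kup96], the relators were found by Kim [Kim03], generalized by Morrison [Mor07], and proved complete in [CKM14]. Unlike the relators for $A_2$, some of them have two leading terms, so confluence in the usual sense is not available.

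## 1.1 The PBW Theorem

The substitute for confluence is the main theorem of Hagemeyer's dissertation [Hag18, Theorem 1.4].

**Theorem 1.1.** *The $\mathfrak{sl}_4$ spider with the Kim–Morrison presentation has an $E^1$ convergent spectral sequence. That is, for every boundary, the span of webs modulo the leading terms of the relators maps isomorphically onto the associated graded of the spider. In particular, two webs agree up to lower order terms exactly when they agree modulo those leading terms.*

The proof in [Hag18] develops a generalized diamond lemma, derives from it a criterion with six hypotheses, and verifies them. This includes resolving the overlaps of pairs of relators. The theorem also follows from the web basis of Gaetz, Pechenik, Pfannerer, Striker and Swanson [GPPSS23]. They construct a bijection with fluctuating tableaux, using promotion, crystals and a large system of growth rules.

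The proof below needs no overlap computations, growth rules or dimension counts. Its only outside input is that the relators are true identities between intertwiners (Theorem 2.2). Their completeness is not used.

## 1.2 Leading Terms and Threads

We show that suitable representatives of the classes of reduced webs have different leading monomials. This strategy goes back to [KK99] and is also that of [Wes12] and [GPPSS23].

Several of our tools are borrowed as well, although we prove what we use. Contracted webs, strands and the rule for triangles of strands are from [Hag18] and [GPPSS23]. Lemma 3.1 is a classical lens argument going back to Steinitz [SR34]. The V-shaped drawing resembles the triangular diagrams of [Wes12]. States are described by curves in [Rob15] and [BBC+26], and the estimate in Proposition 4.1 is of the same kind as the depth bound in the latter. Proposition 4.6 adapts the height function argument for tilings [Thu90].

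What appears to be new is the use of a monomial order adapted to $\mathfrak{sl}_2\oplus\mathfrak{sl}_2\subset\mathfrak{sl}_4$, together with Lemma 4.2 and the resulting recovery of a web from its threads.

# Chapter 2. The $A_3$ Spider

This chapter recalls the presentation, translates it into tetravalent diagrams, and states the one result that we cite. The ground field is $K=\mathbb Q(q)$, and $[k]$ denotes the quantum integer.

## 2.1 Webs and Relators

A **web** is a planar graph, up to isotopy, with directed single edges and undirected double edges. Closed loops are allowed. Each interior vertex meets one double edge and two single edges, which are both incoming (a **sink**) or both outgoing (a **source**). By bending edges, we regard the webs of any Hom space as lying in the lower half-plane, with their ends on its boundary line.

Fix a boundary. Let $FSp$ be the vector space on the webs with that boundary, graded by the number of interior vertices. Let $Sp$ be its filtered quotient by the local relators below. In each face named, every double side joins a sink to a source.

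The **reduction relators** are:

- **(R1)** A single loop equals $[4]$, and a double loop equals $[4][3]/[2]$.
- **(R2)** A bigon with two single sides equals $[2]$ times a double edge. A bigon with one double side equals $[3]$ times a single edge.
- **(R3)** A square with two double sides equals $[2]$ times the two arcs parallel to its double sides, plus the two arcs parallel to its single sides.
- **(R4)** A square with one double side equals the tree on two vertices joined by a single edge, plus the web with no vertices.

The **horizontal relators** are:

- **(H1)** $I=H$, at a double edge joining two sinks or two sources.
- **(H2)** A square with four single sides equals the square with those sides reversed.
- **(H3)** Let $X$ be a hexagon with alternately single and double sides, and let $X'$ have the two kinds of side exchanged. Then $X-Y=X'-Y'$, where $Y$ and $Y'$ consist of the three arcs parallel to the double sides of $X$ and $X'$ respectively.

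Two webs are **equivalent**, written $w\sim w'$, if they are connected by exchanges of the two leading terms of horizontal relators. A web is **reduced** if no equivalent web has a face as in (R1)–(R4).

Let $E^1$ be the quotient of $FSp$ by the leading terms of all relators. In $E^1$, equivalent webs are equal and webs that are not reduced vanish.

The spectral sequence of the presentation has one column for relators and one for webs, and all its differentials land in the latter. That column is $E^1$ on the first page and $\operatorname{gr}Sp$ in the limit. So Theorem 1.1 says that the natural surjection $E^1\to\operatorname{gr}Sp$ is injective.

## 2.2 Contracted Webs

Let $w$ be a web without double loops. At each double boundary point attach a source with two new single legs, which we call a **fork**. Then contract every double edge. The result is the **diagram** $S(w)$, a directed graph whose interior vertices are tetravalent **crossings**. Around a crossing the edges are all in, all out, or in, in, out, out.

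A corner of a face is **alternating** if its two edges both enter or both leave the crossing. An interior face has an even number of alternating corners. A triangle is **cyclic** if it has none, and a square is **alternating** if it has four. In the next lemma, faces are interior discs bounded by simple closed curves.

**Lemma 2.1.** *Let $w,w'$ be webs without double loops and with the same boundary.*

1. *If $S(w)=S(w')$, then $w\sim w'$.*
2. *If $w$ is reduced, then $S(w)$ has no face with fewer than three corners, and its triangular faces are cyclic.*
3. *Each of the following turns $S(w)$ into the diagram of an equivalent web: reversing an alternating square, and **flipping** a cyclic triangle, that is, moving one side across the opposite crossing while keeping all directions.*

*Proof.* A crossing of type in, in, out, out expands uniquely into a double edge. Any other crossing has two expansions, which differ by (H1), and at a fork the expansion is prescribed by the boundary. This proves (1).

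Given a face, use (H1) to expand each alternating corner into a single vertex of the face. Every other corner expands into a double side joining a sink to a source. Forks do not interfere: three corners at a fork lie in boundary faces, and the fourth, if interior, is already a vertex of $w$.

A face with $k$ corners, $j$ of them not alternating, thus becomes a face with $k$ single and $j$ double sides, where $k-j$ is even. The cases $(k,j)=(0,0),(1,1),(2,0),(2,2),(3,1)$ are faces of reduction relators, which proves (2). The cases $(4,0)$ and $(3,3)$ are the faces of (H2) and (H3), and these relators contract to the two operations in (3). ∎

## 2.3 States

A **state** $s$ of a diagram labels its edges by $1,2,3,4$, subject to two conditions.

- At a crossing with all edges in or all edges out, the four labels are distinct.
- At any other crossing, the two incoming labels are distinct, and the same two labels go out.

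Write $\partial s$ for the word of labels at the boundary points $1,\dots,n$ of the diagram.

**Theorem 2.2** ([Kim03], [Mor07], [CKM14, §3]). *There is a linear map $\Phi:Sp\to (K^4)^{\otimes n}$ such that, for every web $w$ without double loops,*
$$\Phi(w)=\sum_{s\text{ a state of }S(w)}c(s)\,e_{\partial s},\qquad c(s)\neq0 .$$
*Here the $e_u$ are the standard basis tensors.*

*Remark.* The map $\Phi$ evaluates $w$, with its forks, as an intertwiner in weight bases. In the conventions of [CKM14], each $c(s)$ is $\pm$ a power of $q$ and the relators hold up to signs. Replace $q$ by $-q$, and negate both the splitting map $\Lambda^2V\to V\otimes V$ and the pivotal structure on the standard module $V$. Then every $c(s)$ is a power of $q$, as in [MOY98], and positivity forces the signs displayed in §2.1. We only use $c(s)\ne0$, so the proof applies in either convention.

# Chapter 3. Strands

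A **strand** of a diagram is a maximal path that goes straight through every crossing, regardless of directions. This chapter shows that the strands of a reduced web can be redrawn freely, and records how three of them can meet.

## 3.1 Lenses

Call a diagram **taut** if no strand is closed or crosses itself, and no two strands cross twice. In this section directions are ignored, so any triangular face may be flipped.

**Lemma 3.1.**

1. *If a diagram is not taut, then flips produce a face with fewer than three corners.*
2. *Taut diagrams with the same matching of boundary points are related by flips.*

*Proof.* Let $R$ be a disc whose boundary contains a segment $A$ of a strand. Suppose that the strands pass through $R$ in simple arcs, each with exactly one end on $A$ and any two crossing at most once. We claim that flips can sweep $A$ across all the crossings inside $R$.

Consider the pairs of arcs $(\alpha,\beta)$ such that the first crossing on $\alpha$, counted from $A$, is with $\beta$. Choose one for which the triangle bounded by $\alpha,\beta,A$ is minimal. Suppose the first crossing on $\beta$ were with some $\gamma\ne\alpha$. Then $\gamma$ would enter the triangle and would have to end on its base, so $(\beta,\gamma)$ would give a smaller triangle. Hence nothing crosses the two sides, and the triangle is a face. Flipping it removes a crossing from $R$, and the claim follows by induction.

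(1) A diagram that is not taut contains a **lens**: a disc bounded by a simple closed path that turns at no more than two crossings, its corners. Take a minimal lens. The pieces of strands inside it are simple arcs that pairwise cross at most once, since otherwise there is a smaller lens.

Each arc cuts the lens into two discs, and each of these must have at least three corners. An end of the arc creates two new corners if it lies within a side, and none if it lies at a corner. So if there are any arcs, the lens has two corners and every arc joins one side to the other.

Sweep out the crossings. The arc nearest a corner now cuts off a triangular face, and a flip removes that arc from the lens. Repeating this turns the lens into a face.

(2) Choose a matched pair $i<j$ with no matched pair between them. In both diagrams, sweep the crossings out of the disc between this strand and the boundary segment from $i$ to $j$. The strand now runs alongside the boundary in both. Cut it off and induct on the number of strands. ∎

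## 3.2 The Triangle Rule

A strand of a taut diagram has ends $a<a'$, its **opener** and its **closer**. Color an edge **red** if it is directed toward the closer of its strand, and **blue** otherwise. The color may change along a strand. Among three pairwise crossing strands, the **middle** one is the one with the middle opener.

**Proposition 3.2.** *Let $w$ be reduced.*

1. *There are no double loops in $w$, and $S(w)$ is taut. Every taut drawing of the same matching underlies the diagram of a web equivalent to $w$.*
2. (Triangle rule) *Suppose three strands cross pairwise. Then at their three crossings, all edges of the middle strand have one color and all edges of the other two strands have the other color.*

*Proof.* Suppose first that $w$ has no double loops. By Lemma 2.1, every sequence of flips is realized by equivalent webs and never produces a face with fewer than three corners. So Lemma 3.1 gives (1).

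If $w$ had a double loop, the inside of an innermost one would be a reduced web with no boundary and no double loops. Its diagram would be taut, hence empty, and (R1) would apply to the loop.

For (2), place the boundary points on a circle so that the three strands are diameters and no other chord meets the center. Draw straight chords and perturb the endpoints slightly. The three strands now bound a face, which is cyclic. Their six ends around this face therefore point alternately in and out, which is the stated coloring. A flip preserves the directions at the crossing of any two given strands, so the same holds in $S(w)$. ∎

# Chapter 4. Proving $E^1$ Convergence

We now attach a code to a suitably drawn reduced web. Section 4.2 reads the code from a leading monomial. Sections 4.3 and 4.4 show that the code determines the equivalence class.

## 4.1 Threads

For real $i\le j$, let $[i,j]$ denote the point of the half-plane that is reached from $i$ by descending to the right at $45^\circ$, and from $j$ by descending to the left. We identify this point with the interval $[i,j]$, so that descending along either diagonal enlarges the interval. The **cone** of a point is the triangle above it formed by its subintervals.

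Draw the strand with ends $a<a'$ as a V. Its **left leg** runs from $a$ down to its **tip** $[a,a']$, and its **right leg** runs from there up to $a'$. Two strands then cross exactly when $a<b<a'<b'$, and they do so once, at $[b,a']$.

Call a reduced web, or its diagram, **standard** if the diagram is drawn in this way. By Proposition 3.2, every reduced web is equivalent to a standard one. In a standard diagram red edges point right and blue edges point left.

There are two kinds of crossing.

- At a **bounce**, the two left edges have the same color, and hence so do the two right edges. Join the left edges to each other and the right edges to each other.
- At a **pass**, the two left edges have different colors, and hence each strand keeps its color. Join the edges along the strands.

```
    \ /        \ /
    ) (         X
    / \        / \
   bounce      pass
```

Call the resulting curves **threads**. At either kind of crossing, each upper edge is joined to a lower edge of the same color. Therefore a thread has a single color, and it consists of two **branches** that descend from two boundary points to a common tip. Each tip lies on exactly one thread and, as an interval, contains both ends of that thread.

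Threads of the same color do not cross, so their ends form a red and a blue noncrossing matching. The **code** of a standard web consists of these two matchings and the set of openers of its strands.

## 4.2 The Leading Word

Given a state, put two arrows on each edge. The first agrees with the direction of the edge for the labels $1,2$ and opposes it for $3,4$. The second agrees for $1,3$ and opposes it for $2,4$. At every crossing, two first arrows enter and two leave.

Set $x_i=1$ if the first arrow enters the half-plane at the boundary point $i$, and $x_i=-1$ otherwise. Define $y_i$ in the same way from the second arrow. Since the boundary is fixed, these signs carry the same information as the word $\partial s$. Order words lexicographically by $(x_1,\dots,x_n,y_1,\dots,y_n)$.

**Proposition 4.1.** *If $w$ is standard, the largest word occurring in $\Phi(w)$ determines the code of $w$.*

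*Proof.* Consider labelings in which every first arrow points right, so that red edges have labels $1,2$ and blue edges have labels $3,4$. At a bounce, the state condition then says that the two left labels differ and the two right labels differ. At a pass, it says that each strand keeps its label. In both cases it says precisely that the second arrows are consistent along the threads. So these states correspond to orientations of the threads.

For any state, $x_1+\dots+x_k$ is the net rightward flow of first arrows across a generic vertical line between $k$ and $k+1$. Every edge meets such a line. Hence the states just described, and no others, maximize all these sums at once. Among them, all the sums $y_1+\dots+y_k$ are maximized by exactly one state, which orients each thread from its left end to its right end.

The largest boundary word thus comes from a unique state, and so it has nonzero coefficient. In this word, $x$ marks the openers, the labels give the colors of the boundary edges, and $y$ marks the left ends of the threads. A noncrossing matching of a given set is determined by its left ends. ∎

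## 4.3 Recovering the Strands

**Lemma 4.2** (Trapping). *Let $v$ be a crossing of a standard diagram. If both ends of a thread lie in the interval $v$, then its tip is contained in $v$.*

*Proof.* Write $v=[b,a']$, where the crossing strands have ends $a<b<a'<b'$. Suppose that the tip $[m,m']$ is not contained in $v$. By left–right symmetry we may assume $m<b$.

One branch reaches the tip along the left leg of $m$. It starts in $v$, so it joined that leg at a bounce $[m,\ell]$, where $\ell$ is a closer and $b<\ell<m'$. It follows that
$$\text{no strand opens between $m$ and $\ell$ and closes after $m'$.}\tag{$*$}$$
Indeed, such a strand, the strand $m$, and the strand closing at $\ell$ would cross pairwise, with $m$ in the middle. The triangle rule would then make $[m,\ell]$ a pass.

Applying $(*)$ to the strand $b$ gives $b'<m'$. In particular $m'>a'$, so the mirror image of this argument applies as well. It shows that $m<a$, and that the other branch joins the right leg of $m$ at a bounce $[t,m']$, where $t$ is an opener and $m<t<a'$. The strand $t$ closes after $m'$, so $(*)$ gives $\ell<t$. Altogether,
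$$m<a<b<\ell<t<a'<b'<m'.$$

As the first branch descends to $[m,\ell]$, the left endpoint of its interval falls from at least $b$ to $m$. It falls below $a$ at some point $[a,k]$ with $b<k\le\ell<a'$, while moving along the right leg of the strand closing at $k$. That strand opens before $a$, so it and the strands $a,b$ cross pairwise, with $a$ in the middle. By the triangle rule, $v$ is a pass, and the first branch has the color that the strand $b$ has at $v$.

By symmetry, the second branch has the color that the strand $a$ has at $v$. These colors differ, but a thread has only one color. ∎

A branch that leaves a cone never returns to it, so the lemma can be restated as follows.

**Corollary 4.3.** *At most one branch of each thread leaves the cone of a crossing. In particular, the two lower edges at a crossing lie on different threads.*

**Proposition 4.4.** *Standard diagrams $D,D'$ with the same code have the same strands.*

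*Proof.* Otherwise, among the strands that belong to only one of the diagrams, choose one whose interval $v=[b,a']$ is minimal. Say it belongs to $D'$. The strands whose intervals are properly contained in $v$ are common to both diagrams. Let $N$ be their number.

In $D$, the point $b$ is an opener and $a'$ is a closer. Their strands are not strands of $D'$, so by minimality both extend outside $v$. Hence they cross at $v$. By Lemma 4.2, at most $N$ threads of $D$ have both ends in $v$.

But $D'$ has $N+1$ tips contained in $v$, and so at least $N+1$ such threads. This contradicts the equality of the codes. ∎

## 4.4 Recovering the Directions

**Lemma 4.5.** *Let $f$ be an interior face of a standard diagram whose sides lie on at most one red thread and at most one blue thread. Then $f$ is an alternating square with sides of both colors. Reversing it pushes both threads across $f$ and changes the threads in no other way.*

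*Proof.* The only reflex angles of a face are tips seen from below. So $f$ is bounded below by a single V, with lowest point $z$, and above by a zigzag whose peaks are crossings and whose valleys are tips. The two meet at a left corner and a right corner.

Suppose $z$ is a crossing. The branch through the first side of the zigzag leaves the cone of $z$, either at the left corner or at $z$. So does the branch through the last side, either at the right corner or at $z$. By Corollary 4.3 they belong to different threads, which are therefore the two threads of $f$. Both tips lie outside the cone, so the zigzag has no valley. If the left or right corner were a pass, the lower side at that corner would lie on a third branch leaving the cone, which is impossible with two threads. So $f$ is a diamond, with one thread on its two left sides and the other on its two right sides.

Suppose $z$ is a tip, so that the V is a single edge. Distinct tips lie on distinct threads, so there is at most one valley. By Corollary 4.3, the two sides at a peak have different colors, which makes the peak an alternating corner. Without a valley, $f$ would be a triangle that is not cyclic. So there is one valley, and $f$ is a square, with one thread on the valley edge and the other on the remaining three sides.

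In both cases the two sides have equal colors at the left and right corners, and different colors at the other two corners. Hence $f$ is alternating. The two threads run between those other two corners, on opposite sides of $f$.

After the reversal, the left and right corners are still bounces. At the other two corners each color still occurs on two edges, which are joined. So the threads simply exchange their routes around $f$. ∎

**Proposition 4.6.** *Standard webs with the same boundary and the same code are equivalent.*

*Proof.* By Proposition 4.4, their diagrams $D,D'$ differ only in their colors.

The red matching cuts the half-plane into regions. These are the vertices of a tree with one edge for each red thread. The blue matching gives a second tree. Let $T$ be the product of the two trees, and let $d$ be the sum of their metrics. Both depend only on the code.

The threads of $D$ place each face $f$ in a red region and a blue region, giving a point $h(f)\in T$. Crossing an edge moves $h$ one step in the tree of that edge's color. Define $h'$ from $D'$ in the same way. The maps $h$ and $h'$ agree on boundary faces. If they agree everywhere, then $D=D'$ and Lemma 2.1(1) finishes the proof. We induct on $\sum_f d(h(f),h'(f))$.

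First we show that *if $h(f)\neq h'(f)$, then they differ in both trees.* Take a peak of $f$, and walk from boundary to boundary just outside its cone, passing through $f$. By Corollary 4.3, this walk crosses each thread of either diagram at most once. Its images under $h$ and $h'$ are therefore geodesics of $T$ with the same ends. In each tree they traverse the same path, and they reach $f$ after the same total number of steps. So agreement at $f$ in one tree forces agreement in the other.

Now let $\delta>0$ be the maximum of $d(h(f),h'(f))$, attained at $f_0$, and put $o=h'(f_0)$. Every face satisfies
$$d(o,h(f))-d(o,h'(f))\;\le\; d(h(f),h'(f))\;\le\;\delta,$$
and $f_0$ gives equality throughout. Among the faces that give equality throughout, choose $f$ with $d(o,h(f))$ largest. This face is interior. In each tree, $h'(f)$ lies on the path from $h(f)$ to $o$.

If a neighbor $g$ of $f$ had $d(o,h(g))=d(o,h(f))+1$, then $g$ would also give equality, because $d(o,h'(g))\le d(o,h'(f))+1$. This is contrary to the choice of $f$. So crossing any side of $f$ moves $h$ toward $o$. There is at most one such step in each tree, and hence $f$ satisfies the hypothesis of Lemma 4.5 in $D$.

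Reverse $f$. This gives an equivalent standard web with the same code. It changes $h$ only at $f$, moving $h(f)$ one step toward $o$ in each tree. Since $h(f)$ and $h'(f)$ differ in both trees, both steps are toward $h'(f)$, and the sum drops by $2$. ∎

## 4.5 Proof of the PBW Theorem

*Proof of Theorem 1.1.* Choose one standard web from each equivalence class of reduced webs, and call this set $B$. It spans $E^1$. By induction on $k$, its elements of degree at most $k$ therefore span the $k$th filtered piece of $Sp$.

By Proposition 4.6, the elements of $B$ have distinct codes. By Proposition 4.1, their images under $\Phi$ have distinct leading words. So $B$ is linearly independent in $Sp$, and its elements of degree $k$ give a basis of $\operatorname{gr}_kSp$.

The map $E^1\to\operatorname{gr}Sp$ thus takes a spanning family to a basis, and so it is an isomorphism. ∎

*Remark.* It follows that any set of representatives of the classes of reduced webs is a basis of $Sp$. The contracted presentation of [Hag18] is obtained by first imposing the homogeneous relator (H1). It has the same $E^1$, so it is also $E^1$ convergent.
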